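# Response to a local quench in the thermodynamic limit: ergodicity forces an orthogonality catastrophe

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the random-field Heisenberg chain after a transverse field is switched on at one site. From numerics on twelve spins, Xu and Vavilov proposed three signatures of localization: a large inverse participation ratio (IPR), a nonzero single-spin covariance, and an exponentially decaying response. We examine them in the thermodynamic limit, at every strength of the disorder and of the quench. For almost every temperature we prove that the averaged IPR is asymptotically at most the probability that the quenched chain has a nontrivial conserved quantity. Thus ergodicity alone forces an orthogonality catastrophe, with no assumption on matrix elements, level statistics or relaxation rates. The other two signatures persist in an ergodic chain at every finite temperature, so as they stand they cannot locate a mobility edge.

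*Introduction.—* Many body localization (MBL) was predicted for interacting electrons [1] and is now studied mostly in spin chains. It has been proved under an assumption on level spacings [2–4], and without that assumption for chains with heavy-tailed weak bonds [4]. These results do not cover the Heisenberg chain with uniform exchange. A many body mobility edge is seen in small systems [5], but its existence in large ones is disputed [6]. It is therefore useful to know what a finite-size diagnostic measures as the size grows.

Local perturbations are a natural probe. They make ground states of metals orthogonal [7], and their effect on localized states has been widely studied [8–10]. Xu and Vavilov [11] used the IPR of an eigenstate in the eigenbasis of the quenched Hamiltonian to draw a mobility edge. A small IPR in the thermal phase is usually inferred from the off-diagonal part of the eigenstate thermalization hypothesis (ETH) [12] or from random matrix models [13]. These inputs say much more than that the system thermalizes. They are least reliable near the transition, where relaxation is very slow [14].

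In this paper we show that thermalization itself suffices (Theorem 1). We know of no earlier result of this kind for interacting chains. The proof is thermodynamic. A nonzero IPR produces an atom in the distribution of the work done by the quench. Ergodicity forces this atom to sit at the free energy difference. That value moves with temperature faster than a local observable can follow.

We then turn to the single-spin diagnostics of Ref. [11]. At finite temperature they signal localization in an ergodic chain (Theorem 2). At infinite temperature, decay of the energy response does imply memory (Theorem 3). We do not prove that either phase exists.

*Local quench.—* We consider a ring of $L$ spins, labelled so that site $0$ is in the middle:

$$H=\sum_j e_j,\qquad e_j=h_j\sigma^z_j+J\,\boldsymbol\sigma_j\cdot\boldsymbol\sigma_{j+1},\qquad \tilde H=H+V,\qquad V=f\sigma^x_0 .\tag{1}$$

The fields are independent and uniform on $[-W,W]$, and $W,J,f>0$ are arbitrary. We write $|\alpha\rangle,E_\alpha$ and $|\gamma\rangle,\tilde E_\gamma$ for the eigenstates and energies of $H$ and $\tilde H$. The disorder average is $\mathbb E$.

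Initial states have weights $p_\alpha\propto e^{-\beta E_\alpha}$, with $\beta\in\mathbb R$. The weights run either over all eigenstates or, for even $L$, over those with $S^z=0$. Reference [11] labels states by their relative rank in the spectrum. A fixed rank keeps the energy within $O(\sqrt L)$ of the band centre, so we use $\beta$ to reach finite energy densities.

Let $\omega_L,\tilde\omega_L$ be the Gibbs states of $H,\tilde H$. Let $\tau_t,\tilde\tau_t$ be their Heisenberg evolutions, and put $u_t=e^{i\tilde Ht}e^{-iHt}$. We use four known facts about chains with bounded finite-range interactions. None requires translation invariance, and the constant $C$ may change from line to line.

**(F1)** The operators $u_t$, $\tau_t(A)$ and $\tilde\tau_t(A)$, with $A$ local, converge in norm as $L\to\infty$. For $|t|\le T$, each is within $Ce^{-T}$ of an operator that involves only the spins and fields within distance $C(1+T)$ [15].

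**(F2)** The infinite chain has a unique equilibrium (KMS) state [16]. Hence Gibbs states of rings and open segments converge locally to states $\omega=\omega_\beta$ and $\tilde\omega$. For operators on intervals at distance $d$, connected correlations in open chains are at most $C\|A\|\|B\|e^{-c\sqrt d}$, uniformly for bounded $\beta$ [17]. At fixed $\beta$ the decay is exponential [18].

**(F3)** Complex-time evolutions of local operators converge in norm and have superexponentially small tails, uniformly on compact sets of times [19]. By the Dyson series, the same holds for $\mathcal E(\beta,X)=e^{-\beta(H+X)}e^{\beta H}$ with $X$ local. This operator is entire in $\beta$ and in $X$.

**(F4)** Represent $\omega$ by its cyclic vector $\Omega$, and let $\mathcal M$ be the strong closure of the local operators. Then $\tilde\omega$ is represented by $\tilde\Omega\propto\mathcal E(\beta/2,V)\Omega$, and both vectors are separating for $\mathcal M$ [20]. A bounded sequence in $\mathcal M$ therefore converges strongly if it converges on either vector. The algebra $\mathcal N$ of $\tau$-invariant elements of $\mathcal M$ lies in the centralizer of $\omega$ [20]. Hence $\|XB\Omega\|\le\|B\|\,\|X\Omega\|$ for $X\in\mathcal M$ and $B\in\mathcal N$.

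We call $\tilde H$ *ergodic at $\beta$* if every local $A$ satisfies

$$\lim_{T\to\infty}\Big\|\Big(\frac1T\int_0^T\tilde\tau_t(A)\,dt-\tilde\omega(A)\Big)\tilde\Omega\Big\|=0 .\tag{2}$$

The definition for $H$ is the same. This is return to equilibrium in time average [21], with no rate. By the mean ergodic theorem and (F4), it holds exactly when the only conserved elements of $\mathcal M$ are scalars. Local integrals of motion belong to $\mathcal M$, while the extensive charges $H$ and $S^z$ do not.

The operator $u_t$ generates the statistics of work [22]. Define probability measures by

$$\omega(u_t)=\int e^{iwt}\mu_\beta(dw),\qquad \tilde\omega(u_t)=\int e^{iwt}\tilde\mu_\beta(dw).$$

At finite $L$ they give the value $w=\tilde E_\gamma-E_\alpha$ the weights $|\langle\gamma|\alpha\rangle|^2e^{-\beta E_\alpha}/Z$ and $|\langle\gamma|\alpha\rangle|^2e^{-\beta\tilde E_\gamma}/\tilde Z$. For $\beta\neq0$ this gives the Crooks–Tasaki relation [23],

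$$\tilde\mu_\beta(dw)=e^{-\beta(w-\Delta F)}\mu_\beta(dw),\qquad \Delta F=-\beta^{-1}\ln(\tilde Z/Z).\tag{3}$$

By (F1)–(F3), the measures converge weakly and $\tilde Z/Z\to\omega(\mathcal E(\beta,V))$. So Eq. (3) also holds in the infinite chain.

*Inverse participation ratio.—* Following Ref. [11], let $I_\alpha=\sum_\gamma|\langle\alpha|\gamma\rangle|^4$. It is computed at finite $L$ and describes infinite times.

**Theorem 1.** *For all $W,J,f>0$ and Lebesgue-almost every $\beta$, with either choice of weights,*

$$\limsup_{L\to\infty}\ \mathbb E\sum_\alpha p_\alpha I_\alpha\ \le\ \mathbb P\big(\tilde H\text{ is not ergodic at }\beta\big).\tag{4}$$

We prove five lemmas, with $\beta\ne0$ throughout. Let $k_T(t)=(1-|t|/T)_+/T$ be the Fejér weight. Its Fourier transform is $K(Tx)$, where $K(x)=[\sin(x/2)/(x/2)]^2\ge0$ and $K(0)=1$. Define

$$G_{T,T'}=\iint k_T(t)\,k_{T'}(s)\;e^{-i\tilde Ht}e^{iHs}e^{i\tilde Ht}e^{-iHs}\,ds\,dt .$$

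**Lemma 1.** *For all $L,T,T'$ we have $I_\alpha\le\langle\alpha|G_{T,T'}|\alpha\rangle\le1$. If $\tilde H$ is ergodic at $\beta$, then*

$$\lim_{T'\to\infty}\lim_{T\to\infty}\omega(G_{T,T'})=\sum_\lambda\mu_\beta(\{\lambda\})\,\tilde\mu_\beta(\{\lambda\}).\tag{5}$$

*Proof.* In the state $|\alpha\rangle$, the integral over $s$ gives

$$\langle\alpha|e^{-i\tilde Ht}K\big(T'(H-E_\alpha)\big)e^{i\tilde Ht}|\alpha\rangle\ \ge\ |\langle\alpha|e^{i\tilde Ht}|\alpha\rangle|^2 .$$

The $t$-average of the right side is a sum of nonnegative terms over pairs $\gamma,\gamma'$. The diagonal terms sum to $I_\alpha$.

The product of four exponentials equals $\tilde\tau_{s-t}(u_{-s})\,u_s$, so it has a limit as $L\to\infty$. By ergodicity, the $t$-average of the first factor tends strongly to $\tilde\omega(u_{-s})$. Hence

$$\lim_{T\to\infty}\omega(G_{T,T'})=\iint K\big(T'(w-w')\big)\,\mu_\beta(dw)\,\tilde\mu_\beta(dw').$$

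Dominated convergence gives Eq. (5). ∎

The next step uses an intertwining construction familiar from the theory of operator algebras [24].

**Lemma 2.** *Suppose that $\tilde H$ is ergodic at $\beta$ and $\mu_\beta(\{\lambda\})>0$. Then there is a projection $\Pi\in\mathcal N$ with*

$$\Pi\,\mathcal N\,\Pi=\mathbb C\,\Pi,\qquad \omega(\Pi)=e^{\beta(\lambda-\Delta F)} .\tag{6}$$

*Proof.* Put $p=\mu_\beta(\{\lambda\})$, $\tilde p=\tilde\mu_\beta(\{\lambda\})$ and $v_T=T^{-1}\int_0^Te^{-i\lambda t}u_t\,dt$. The identities $u_{s+t}=u_s\tau_s(u_t)=\tilde\tau_s(u_t)u_s$ give

$$\omega(u_s^\dagger u_t)=\omega(u_{t-s}),\qquad \tilde\omega(u_tu_s^\dagger)=\tilde\omega(u_{t-s}).$$

So the vectors $v_T\Omega$ have the same inner products as the functions $T^{-1}\int_0^Te^{i(w-\lambda)t}dt$ in $L^2(\mu_\beta)$. These functions converge to the indicator of $\{\lambda\}$. Thus $v_T\Omega$ converges, with squared norm tending to $p$. In the same way $v_T^\dagger\tilde\Omega$ converges, with squared norm tending to $\tilde p$.

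Since $\|v_T\|\le1$, (F4) gives a strong limit $v\in\mathcal M$ with $\omega(v^\dagger v)=p$ and $\tilde\omega(vv^\dagger)=\tilde p$. We also have $u_s\tau_s(v_T)=e^{i\lambda s}v_T+O(|s|/T)$ in norm, so

$$u_s\tau_s(v)=e^{i\lambda s}v .$$

It follows that $v^\dagger v\in\mathcal N$, and that $vBv^\dagger$ is $\tilde\tau$-invariant for every $B\in\mathcal N$. By ergodicity, $vBv^\dagger$ is a scalar. In particular $vv^\dagger=\tilde p$, which is positive by Eq. (3).

Hence $\Pi=v^\dagger v/\tilde p$ is a projection, and $\Pi B\Pi=v^\dagger(vBv^\dagger)v/\tilde p^{\,2}$ is a multiple of $\Pi$. Finally $\omega(\Pi)=p/\tilde p$, which Eq. (3) evaluates. ∎

If $H$ is also ergodic, then $\Pi=1$ and $\lambda=\Delta F$. For random fields this second hypothesis can be dropped.

**Lemma 3.** *Fix $\beta$. Almost surely, the only nonzero projection $\Pi\in\mathcal N$ that can satisfy $\Pi\mathcal N\Pi=\mathbb C\Pi$ is $\Pi=1$.*

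*Proof.* This is clear if $\mathcal N=\mathbb C$ almost surely. Otherwise there is a local Hermitian $A$, with $\|A\|\le1$, whose infinite-time average has variance at least $c>0$ on an event of positive probability. By Egorov's theorem we may shrink this event so that the time averages converge uniformly on it.

By the ergodic theorem for the shift, almost every sample has infinitely many translates $x\to\infty$ in this event. Let $b_x\in\mathcal N$ be the infinite-time average of $A_x-\omega(A_x)$. Then

$$\|b_x\|\le2,\qquad \omega(b_x)=0,\qquad \omega(b_x^2)\ge c .$$

Fix $\varepsilon>0$. By uniform convergence and (F1), there are Hermitian $a_x$, of norm at most $2$ and supported within a fixed distance of $x$, with $\|(a_x-b_x)\Omega\|\le\varepsilon$.

Suppose $\Pi$ is as in the statement. By Kaplansky's theorem, choose a local Hermitian $Y$ with $\|Y\|\le1$ and $\|(Y-\Pi)\Omega\|\le\varepsilon$. For large $x$, (F4) gives, with errors $O(\varepsilon)$,

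$$b_x\Pi\Omega\approx a_x\Pi\Omega\approx a_xY\Omega=Ya_x\Omega\approx Yb_x\Omega\approx\Pi b_x\Omega .$$

By clustering, $\omega(\Pi b_x)\approx\omega(Y)\omega(a_x)\approx0$. Since $\varepsilon$ is arbitrary, $[b_x,\Pi]\Omega\to0$ and $\omega(\Pi b_x)\to0$.

Now $\Pi b_x\Pi=c_x\Pi$ with $c_x=\omega(\Pi b_x)/\omega(\Pi)\to0$. Multiplying the commutator by $\Pi$ therefore gives $\Pi b_x\Omega\to0$. But clustering also gives

$$\|\Pi b_x\Omega\|^2\approx\omega(Y^2)\,\omega(a_x^2)\approx\omega(\Pi)\,\omega(b_x^2)\ge c\,\omega(\Pi).$$

This is a contradiction, so in this case no such $\Pi$ exists. ∎

It remains to exclude an atom at $\Delta F$. We use the fact that a region of length $\ell$ cannot resolve temperature changes much smaller than $\ell^{-1/2}$. Similar fluctuation estimates underlie the Harris bound [25] and light-cone versions of the Mazur bound [26].

Let $A$ be supported in $[-\ell,\ell]$. On an open segment, $\partial_\beta\omega(A)=-\sum_j[\omega(Ae_j)-\omega(A)\omega(e_j)]$. By (F2), the sum of the $e_j$ with $|j|\le2\ell$ has variance $O(\ell)$, and the remaining terms add up to $O(\|A\|)$. The Cauchy–Schwarz inequality gives

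$$|\partial_\beta\,\omega_\beta(A)|\le C\sqrt\ell\,\|A\| .\tag{7}$$

The series converges uniformly in $\beta$ on compact sets and in the length, so $\omega_\beta(A)$ is $C^1$ in the infinite chain and obeys Eq. (7). Summing over the tails in (F3) shows that $\Delta F(\beta)$ is $C^1$ as well.

**Lemma 4.** *Fix the fields. Only countably many $\beta\neq0$ satisfy both $\Delta F'(\beta)\ne0$ and $\mu_\beta(\{\Delta F(\beta)\})>0$.*

*Proof.* Otherwise, for some $c>0$, uncountably many of these $\beta$ have an atom of weight at least $c$. Among them we can choose $\beta_*$ and a sequence $\beta_n\to\beta_*$ with $\delta_n=|\beta_n-\beta_*|>0$. Put

$$\lambda_n=\Delta F(\beta_n),\qquad T_n=\delta_n^{-3/2},\qquad A_n=\int k_{T_n}(t)\,e^{-i\lambda_nt}u_t\,dt .$$

For every $\beta$,

$$\omega_\beta(A_n)=\int K\big(T_n(w-\lambda_n)\big)\,\mu_\beta(dw),\tag{8}$$

so $\omega_{\beta_n}(A_n)\ge c$. By (F1) and Eq. (7),

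$$|\omega_{\beta_n}(A_n)-\omega_{\beta_*}(A_n)|\le C\big(\delta_n\sqrt{T_n}+e^{-T_n}\big)\to0 .$$

However, $T_n|w-\lambda_n|\to\infty$ for every fixed $w$. This is clear for $w\ne\Delta F(\beta_*)$. For $w=\Delta F(\beta_*)$ the product is asymptotic to $|\Delta F'(\beta_*)|\,\delta_n^{-1/2}$. Dominated convergence in Eq. (8) gives $\omega_{\beta_*}(A_n)\to0$, a contradiction. ∎

The quantity $\beta^2\Delta F'$ is the change of equilibrium entropy caused by the quench. It almost never vanishes.

**Lemma 5.** *Fix $\beta\neq0$ and all fields except $h_0$. Then $\Delta F'(\beta)\ne0$ for all but countably many $h_0$.*

*Proof.* Shift $h_0$ by a complex number $z$, and define

$$R(z)=\omega\big(\mathcal E(\beta,z\sigma^z_0)\big),\qquad \tilde R(z)=\omega\big(\mathcal E(\beta,z\sigma^z_0+V)\big).$$

These are limits of ratios of partition functions. By (F3) and Eq. (7), they and their $\beta$-derivatives are entire in $z$. The inequality $|{\rm Tr}\,e^{X+iY}|\le{\rm Tr}\,e^X$, for Hermitian $X,Y$, bounds $|R|$ and $|\tilde R|$ by $e^{|\beta|(|z|+f)}$.

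For real $z$ let $g=\ln(\tilde R/R)$. Then $\beta^2\Delta F'=g-\beta\partial_\beta g$, which is real-analytic in $z$. If it has uncountably many zeros, then on the whole real axis

$$g=\Phi,\qquad \Phi=\beta\,\big(\partial_\beta\tilde R/\tilde R-\partial_\beta R/R\big).$$

The function $\Phi$ is meromorphic on $\mathbb C$, and $\partial_z\tilde R/\tilde R-\partial_zR/R=\partial_z\Phi$. A derivative of a meromorphic function has no residues. So $R$ and $\tilde R$ have the same zeros with the same multiplicities. By Hadamard's factorization theorem, $g$ is linear in $z$.

For large real $z$, rotate spin $0$ by an angle $O(1/|z|)$ to align its total field with the $z$ axis. This maps the shifted $\tilde H$ to the shifted $H$, up to $O(1/|z|)$ in norm, uniformly in $L$. Hence $g\to0$ as $z\to\pm\infty$, and so $g\equiv0$.

On the other hand, as a function of $f$, $g$ is convex and real-analytic, and it vanishes at $f=0$. It is even, by a global rotation about $z$. Removing the bounded terms of $H$ that touch site $0$ gives $g\ge\ln\cosh\beta f-C$, so $g$ is not constant in $f$. Therefore $g>0$ for $f\ne0$, a contradiction. ∎

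*Proof of Theorem 1.* By Lemmas 4 and 5 and Fubini's theorem, for almost every $\beta$ the measure $\mu_\beta$ almost surely has no atom at $\Delta F$. Fix such a $\beta$.

On the event that $\tilde H$ is ergodic, Lemmas 2 and 3 show that $\mu_\beta$ almost surely has no atom anywhere else. So the right side of Eq. (5) vanishes on this event. For weights over all eigenstates, Lemma 1, (F1) and (F2) give

$$\limsup_{L\to\infty}\mathbb E\sum_\alpha p_\alpha I_\alpha\le\mathbb E\,\omega(G_{T,T'}).\tag{9}$$

Let $T\to\infty$ and then $T'\to\infty$, using $\omega(G_{T,T'})\le1$ off the event. This proves Eq. (4).

It remains to prove Eq. (9) for the $S^z=0$ weights. Their density matrix $\rho_L$ has relative entropy $\mathcal D=-\ln\omega_L(S^z=0)\le CL$ with respect to $\omega_L$. We first show that $\mathbb E\mathcal D=o(L)$.

Cut the ring into blocks of even length about $\ell$. This changes each sector partition function by a factor $e^{O(L/\ell)}$. Set aside a fraction $\varepsilon$ of the blocks. After the disorder average, the magnetizations of the other blocks are independent with mean zero. Their sum is therefore below $\varepsilon L/2$ in modulus with probability tending to one. The reserved blocks cancel it with probability at least $e^{-C\varepsilon L}$. Hence $\mathbb E\mathcal D\le C(\varepsilon+1/\ell)L+o(L)$.

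Now let $O$ be a local Hermitian approximation to ${\rm Re}\,G_{T,T'}$, as in (F1). Let $X$ be the sum of its $L$ translates, with the fields translated as well. For $0<s\le1$, the Gibbs variational principle gives

$$s\,\rho_L(X)\le\mathcal D+\ln\big({\rm Tr}\,e^{-\beta H+sX}/Z\big).$$

Opening the ring changes the last term by $O(1)$. On the open chain its second derivative in $s$ is at most the variance of $X$ in a finite-range Gibbs state, which is $O(L)$ by (F2). Averaging and dividing by $sL$ gives $\limsup\mathbb E\rho_L(O)\le\mathbb E\,\omega(O)+Cs$. Let $s\to0$, and then refine $O$. ∎

Lemmas 1, 2 and 4 use neither the disorder nor the form of Eq. (1). They give a general statement as well.

**Corollary.** *Take any chain with bounded finite-range interactions and any local Hermitian $V$. Consider the $\beta\neq0$ at which $H$ and $H+V$ are ergodic and $\Delta F'\ne0$. For all but countably many of them, the Gibbs-averaged IPR tends to zero.*

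The condition on $\Delta F'$ cannot be omitted. If $H+V=UHU^\dagger$ for a local unitary $U$, then $\Delta F\equiv0$. In the eigenbasis $U|\alpha\rangle$, Jensen's inequality keeps the averaged IPR above $|\omega_L(U)|^4$, whether or not the chain is ergodic.

*Local observables.—* From now on the weights run over all eigenstates. A bar denotes the infinite-time average under $\tilde H$ at finite $L$. Reference [11] compares $P^r_\alpha=\langle\alpha|\sigma^z_r|\alpha\rangle$ with $Q^r_\alpha=\langle\alpha|\overline{\sigma^z_r}|\alpha\rangle$. Their disorder averages vanish by symmetry, so the covariance and the response are

$$C_r=\mathbb E\sum_\alpha p_\alpha P^r_\alpha Q^r_\alpha,\qquad D_r^2=\mathbb E\sum_\alpha p_\alpha(P^r_\alpha-Q^r_\alpha)^2 .$$

There, a nonzero $C_{L/2}$ and an exponentially decaying $D_r$ are read as signs of localization. Both also arise from the equilibrium magnetizations $m_r=\omega(\sigma^z_r)$ and $\tilde m_r=\tilde\omega(\sigma^z_r)$.

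**Theorem 2.** *Let $\beta\ne0$ and suppose that $H$ is almost surely ergodic at $\beta$. Then*

$$\lim_{L\to\infty}C_{\lfloor L/2\rfloor}=\mathbb E\,m_0^2>0 .$$

*If $\tilde H$ is almost surely ergodic too, then for some finite $\xi$,*

$$\lim_{L\to\infty}D_r^2=\mathbb E(m_r-\tilde m_r)^2\le Ce^{-2|r|/\xi}.$$

*Proof.* By (F3), $\mathcal E(\pm\beta/2,V)$ and their inverses are bounded uniformly in $L$. Hence the density matrices satisfy $C^{-1}\tilde\omega_L\le\omega_L\le C\tilde\omega_L$. Time averaging under $\tilde H$ preserves these inequalities.

Let $A_T$ and $\tilde A_T$ be the averages of $\sigma^z_r$ over $[0,T]$ under $H$ and $\tilde H$. Replacing $\sigma_r^z$ by $A_T$ leaves $P^r_\alpha$ unchanged, and replacing it by $\tilde A_T$ leaves $Q^r_\alpha$ unchanged. For any real $m$, the Cauchy–Schwarz inequality gives

$$\sum_\alpha p_\alpha(P^r_\alpha-m)^2\le\omega_L\big((A_T-m)^2\big),\qquad \sum_\alpha p_\alpha(Q^r_\alpha-m)^2\le C\,\tilde\omega_L\big((\tilde A_T-m)^2\big).$$

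At fixed $r$, take $m=m_r$ in the first bound and $m=\tilde m_r$ in the second. Let $L\to\infty$ and then $T\to\infty$. This gives the limit of $D_r^2$. For its decay, write $\tilde m_r=\omega(\mathcal E^\dagger\sigma^z_r\mathcal E)/\omega(\mathcal E^\dagger\mathcal E)$ with $\mathcal E=\mathcal E(\beta/2,V)$. Truncate $\mathcal E$ at distance $|r|/2$ and apply (F2).

For $r=\lfloor L/2\rfloor$, (F1) gives $\|A_T-\tilde A_T\|\to0$. With $m=\omega_L(\sigma_r^z)$, both bounds are then at most $C\omega_L((A_T-m)^2)+o(1)$. The disorder average of this expression is the same at every site, and it vanishes in the same double limit. Hence $C_{\lfloor L/2\rfloor}\to\mathbb E\,m_0^2$.

Finally, $m_0=-\beta^{-1}\partial_z\ln R$ is real-analytic in $h_0$. It is not identically zero, because $R$ is unbounded on the real axis. So $m_0\ne0$ almost surely. ∎

Consider any interval of temperatures on which the chain is almost surely ergodic before and after the quench. By Theorems 1 and 2, almost everywhere on it the IPR vanishes while the covariance stays positive. The two quantities therefore cannot define the same mobility edge. The proof also gives the repair: the covariance should be taken over eigenstates *within each sample*. That version tends to zero in an ergodic chain.

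At $\beta=0$ the thermal background is absent, and a sum rule applies to every finite sample. Define

$$D[O]^2=2^{-L}\sum_\alpha\langle\alpha|O-\overline O|\alpha\rangle^2,\qquad q=2^{-L}\,{\rm Tr}\,\big(\overline{\sigma^x_0}\big)^2 .$$

Here $D[O]$ is the response of $O$, and $q$ is the infinite-time memory of the quenched spin.

**Theorem 3.** *Let $\kappa^2=W^2+3J^2$. For every $L\ge3$, every sample and every set $\Lambda$ of $n$ sites,*

$$f^2(1-q)\ \le\ f\kappa\sqrt{nq}+\kappa\sqrt L\sum_{j\notin \Lambda}D[e_j].\tag{10}$$

*Proof.* Use the inner product $(A,B)=2^{-L}{\rm Tr}A^\dagger B$, for which time averaging is an orthogonal projection. The $e_j$ are orthogonal to each other and to $V$, and their norms are at most $\kappa$.

Conservation of $\tilde H$ gives $H-\overline H=\overline V-V$. Hence

$$(\overline V,e_j)=(H,e_j-\overline{e_j})=2^{-L}\sum_\alpha E_\alpha\langle\alpha|e_j-\overline{e_j}|\alpha\rangle ,$$

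which has modulus at most $\kappa\sqrt L\,D[e_j]$. Moreover,

$$\sum_j(\overline V,e_j)=(\overline V,\tilde H-V)=f^2(1-q).$$

The terms with $j\in \Lambda$ add up to at most $f\sqrt q\cdot\kappa\sqrt n$. ∎

Suppose that $\mathbb E D[e_j]\le Ce^{-|j|/\xi}$ uniformly in $L$. Taking $\Lambda=\{|j|\le\xi\ln L\}$ in Eq. (10) gives $\mathbb E q\ge c/\ln L$ for large $L$. This is far above the value $O(1/L)$ expected from ETH. Conversely, if $q\ll1/n$, some site outside $\Lambda$ responds by at least about $f^2/(\kappa L^{3/2})$.

*Summary.—* We have shown, at every disorder strength and almost every temperature, that a nonvanishing IPR after a local quench implies a conserved quantity in the quenched chain. The result applies to the model and the $S^z=0$ sector of Ref. [11], and it holds however slowly the chain relaxes. The single-spin covariance and response contain a thermal background, which must be removed before they can locate a mobility edge.

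Our proof gives no rate for the decay of the IPR, and it does not reach the single point $\beta=0$, where we have only Theorem 3. Whether the IPR stays positive at strong disorder in this chain remains open.
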